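# Targeted Advertising Platforms: How Much Do Posted Prices Lose?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoxha (2026) shows that a platform pooling the audiences of a continuum of merchants should offer each merchant three options: sell his baseline clicks at a posted price, keep them for free, or buy more at a second posted price. His theorem assumes regular values, click-through rates with a positive density, and scarce audiences. It is carried to finite markets without a rate. We determine what this menu loses outside that setting. In the continuum, the density and scarcity assumptions can be dropped. Without regularity, four options suffice and may be needed, and posted prices secure one third of the optimal value, which is best possible. With $n$ merchants and strongly regular values, posted prices lose $O(\Delta+1/n)$, where $\Delta$ is a mean squared gap between a customer's best and near-best click-through rates. Both terms are sharp. The term $1/n$ becomes exponentially small when a positive share of merchants in every tag keep their baseline clicks. For click-through rates with a power tail of exponent $a$, we exhibit markets where the loss has exact order $n^{-2/a}$ and no menu of bounded size achieves a better order.

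## 1. Introduction

An advertising platform can target better when merchants pool their audiences, but it must compensate each merchant for the customers he may lose. Hoxha (2026) solves this design problem for a continuum of merchants grouped by observable tags. His main result (Theorem 2 there) is that two posted prices per tag are optimal. Merchants with low values per click sell their baseline clicks, those with high values buy up to capacity, and those in between receive their baseline clicks at no charge. This last group is called the *exchange market*.

The result rests on three hypotheses: regular type distributions, a strictly positive density of click-through rates (CTRs), and scarcity of audiences. Its link to finite platforms (Theorem 3 there) is a convergence statement without a rate, and it requires the CTRs to come from one infinite partially exchangeable sequence. This paper asks how much posted prices lose when the hypotheses fail or the platform is finite.

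In the limit market, we remove all three hypotheses. An optimal mechanism always exists and needs at most one option beyond the original three. Under regularity alone, posted prices remain the essentially unique optimum. Without regularity, they secure at least one third of the optimal value for any number of tags, and two tags suffice to show that this constant is exact.

**Finite Market Results.** Our main result is a bound for each finite market. A customer's best match may be a merchant who has sold his clicks, so she must be shown a worse ad. We measure this friction by a second moment $\Delta$ of the resulting drop in her CTR. Although the drop itself can be of order $\sqrt\Delta$, posted prices lose only $O(\Delta+1/n)$ against the finite-market optimum. If every tag has an exchange market of positive mass, they lose $O(\Delta+e^{-cn})$. These bounds need a slightly stronger form of regularity. They need neither a density, nor scarcity, nor an infinite sequence of CTRs.

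We also prove matching lower bounds. For every $a>0$ there are markets satisfying all of Hoxha's hypotheses in which posted prices lose order $n^{-2/a}$ and every menu of bounded size loses at least that order. In these markets the three-option menu is suboptimal at every large $n$, but adding finitely many options does not improve the rate.

**Technical Contributions.** The one-third guarantee uses submodularity of the targeting value to cut trade on one side of all tags at once without a loss at virtual prices. The $O(\Delta+1/n)$ bound rounds an arbitrary mechanism to posted prices by adjusting one merchant at a time. The exponential bound shows that the exchange market absorbs demand shocks and holds the ex post virtual prices almost constant.

**Related Literature.** The model, the virtual objective, and the decomposition by virtual prices are due to Hoxha (2026). He builds on Myerson (1981), Cramton, Gibbons, and Klemperer (1987), and Loertscher and Wasser (2019). For a homogeneous good, Lu and Robert (2001) show that optimal mechanisms converge to bid and ask prices. Gresik and Satterthwaite (1989) and Rustichini, Satterthwaite, and Williams (1994) give rates of convergence to efficiency. Targeting friction does not arise in those models.

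The four-option result applies the known link between ironing and rationing; see Wilson (1988), Bulow and Roberts (1989), Loertscher and Muir (2022), and, for two-sided markets, Dworczak, Kominers, and Akbarpour (2021). Liu, Ma, and Xiao (2026) study when finite menus are optimal in a two-sided market with quality differences. The one-third guarantee is a counterpart of the familiar factor one half for a posted price facing a single quantity constraint. Our lattice argument follows Topkis (1978).

**Roadmap.** Section 2 describes the finite market. Section 3 solves the limit market. Section 4 gives the rates for finite markets, and Section 5 concludes. Complete proofs are in the appendices.

## 2. Finite Market

### 2.1 Model

We use the market with capacities of Hoxha (2026, Section 4.1). There are $n$ merchants, divided into sets $N_k$ by tags $k$ from a finite set $K$. Write $n_k=|N_k|$ and $\beta_k=n_k/n$. Values per click (*types*) are private and independent. In tag $k$ they have distribution $F_k$, with a positive continuous density $f_k$ on $[\underline\theta_k,\overline\theta_k]\subset\mathbb R_+$.

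A unit mass of customers has observable CTRs $\omega\in[0,1]^n$. The law of $\omega$ is invariant under permutations of merchants within tags. Targeted ads are shares $\alpha_i(\omega)\ge0$ with $\sum_i\alpha_i\le1$, and they give merchant $i$ *normalized clicks* $y_i=n\,\mathbb E[\alpha_i\omega_i]$. The set $\mathcal Y$ of such vectors is compact, convex, invariant under these permutations, and has free disposal. For $h\in\mathbb R^n_+$,
$$\sigma(h):=\max_{y\in\mathcal Y}\frac{h\cdot y}{n}=\mathbb E\big[\max_i h_i\omega_i\big].$$
A merchant with tag $k$ has normalized baseline clicks $\mu_k\in(0,1)$ and capacity $1$. The vector of baselines lies in $\mathcal Y$.

A mechanism assigns transfers and a vector $y\in\mathcal Y\cap[0,1]^n$ to each type profile. Let $q_i(\theta)$ and $t_i(\theta)$ be interim normalized clicks and transfers. We require interim incentive compatibility and individual rationality: $\theta(q_i(\theta')-\mu_k)-t_i(\theta')$ is maximized at $\theta'=\theta$ and is nonnegative there. The *value* of the mechanism is
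$$\frac1n\sum_k\sum_{i\in N_k}\mathbb E\big[\eta_rt_i+(\eta_v\theta_i+\eta_w)(q_i-\mu_k)\big],$$
where the weights are nonnegative and $\eta_r>0$. Let $\Pi^n$ be the optimal value. The *options* offered to merchant $i$ are the values taken by $q_i$.

**Definition 1 (Posted-Price Mechanism).** A posted-price mechanism has, in each tag, prices $p_k^S\le p_k^B$ and a level $\hat q_k\in[\mu_k,1]$ such that
$$(q_i,t_i)(\theta)=\begin{cases}(0,\,-\mu_kp_k^S)&\text{if }\theta<p_k^S,\\ (\mu_k,\,0)&\text{if }p_k^S\le\theta\le p_k^B,\\ (\hat q_k,\,(\hat q_k-\mu_k)p_k^B)&\text{if }\theta>p_k^B.\end{cases}$$

We allow $\hat q_k<1$ because a finite platform may be unable to fill every order when all merchants buy. Giving everyone his baseline is a posted-price mechanism of value zero.

### 2.2 Virtual Objective

Define the weighted virtual value and cost by
$$\phi_k^B(\theta)=\eta_r\Big(\theta-\frac{1-F_k(\theta)}{f_k(\theta)}\Big)+\eta_v\theta+\eta_w,\qquad \phi_k^S(\theta)=\phi_k^B(\theta)+\frac{\eta_r}{f_k(\theta)}\ge0.$$
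We use the following standard reduction (Hoxha 2026, Sections 2.3 and 3.3), which does not rely on regularity. An interim allocation $q$ admits incentive-compatible transfers if and only if it is nondecreasing. The largest value per merchant consistent with individual rationality is then
$$V_k(q):=\mathbb E\big[\phi_k^B(q-\mu_k)_+-\phi_k^S(\mu_k-q)_+\big].$$
It is attained when the worst-off type earns zero, as in Definition 1. The functional $V_k$ is concave.

We call tag $k$ *regular* if $\phi_k^B$ and $\phi_k^S$ are strictly increasing. For a regular tag and $z_k\ge0$, define the *score*
$$v_k(\theta)=\max\{\phi_k^B(\theta),\min\{z_k,\phi_k^S(\theta)\}\}\ge0 .$$
Types fall into three *classes*: sellers ($v_k<z_k$), exchange merchants ($v_k=z_k$), and buyers ($v_k>z_k$). Denote their probabilities by $\pi_k^S,\pi_k^E,\pi_k^B$. Let $q_k^z$ give these classes $0$, $\mu_k$, and $1$. Its mean is the demand
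$$d_k(z_k)=\pi_k^B+\mu_k\pi_k^E=\mu_k(1-\pi^S_k)+(1-\mu_k)\pi_k^B.$$
Since $\phi_k^B\le v_k\le\phi_k^S$,
$$V_k(q)\le\mathbb E[v_k(q-\mu_k)].\tag{1}$$
Equality holds if $q\le\mu_k$ for sellers, $q=\mu_k$ for exchange merchants, and $q\ge\mu_k$ for buyers.

For $v\in\mathbb R^n_+$, let $W(v)=\max\{v\cdot y/n:y\in\mathcal Y\cap[0,1]^n\}$. Applying (1) with the vector $v$ of realized scores gives
$$\Pi^n\le\overline\Pi(z):=\mathbb E[W(v)]-\sum_k\beta_k\mu_k\mathbb E[v_k]\qquad\text{for all }z\in\mathbb R_+^K.\tag{2}$$

## 3. Limit Market

### 3.1 Model

Tag $k$ now contains a mass $\beta_k>0$ of merchants. Customers have tag-specific CTRs $\xi\in[0,1]^K$ with an arbitrary law $G$. Put
$$\sigma_G(\nu)=\mathbb E\big[\max_k\nu_k\xi_k\big],\qquad \mathcal S_G=\{s\in\mathbb R^K_+:\nu\cdot s\le\sigma_G(\nu)\text{ for all }\nu\ge0\}.$$
The set $\mathcal S_G$ consists of the click totals obtainable by dividing customers among tags, and $\sigma_G$ is its support function on $\mathbb R^K_+$. We assume only that the baselines are feasible:
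$$g(\nu):=\sigma_G(\nu)-\sum_k\nu_k\beta_k\mu_k\ge0\qquad\text{for all }\nu\ge0.$$
An allocation $(q_k)$ is implementable if and only if $(\beta_k\mathbb E q_k)_k\in\mathcal S_G$ (Hoxha 2026, Proposition 2). That proof uses the density only to get $\mathbb E\xi_k>0$, which follows here from $g\ge0$. The designer maximizes $\sum_k\beta_kV_k(q_k)$ over implementable nondecreasing allocations with values in $[0,1]$. Let $\Pi^\infty$ be the optimal value.

### 3.2 Optimal Mechanism

For $x,w\in[0,1]$, define the weighted revenue from the top $x$ types and the weighted cost of the bottom $w$ types:
$$R_k^B(x)=\int_{1-x}^1\phi_k^B(F_k^{-1}(u))\,du,\qquad R_k^S(w)=\int_0^w\phi_k^S(F_k^{-1}(u))\,du.$$
The largest profits on the two sides at a virtual price $\lambda_k$ are
$$P_k^B(\lambda_k)=\max_x\{R_k^B(x)-\lambda_kx\},\qquad P_k^S(\lambda_k)=\max_w\{\lambda_kw-R_k^S(w)\}.$$

**Theorem 1 (Optimal Menu).** *In every limit market an optimal mechanism exists, and*
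$$\Pi^\infty=\min_{\lambda\ge0}\Big\{g(\lambda)+\sum_k\beta_k(1-\mu_k)P_k^B(\lambda_k)+\sum_k\beta_k\mu_kP_k^S(\lambda_k)\Big\}.\tag{3}$$
*Some optimal allocation takes, in each tag, at most one value other than $0$, $\mu_k$, and $1$.*

*Let $\lambda$ be any minimizer. The click totals $s$ of every optimal allocation satisfy $\lambda\cdot s=\sigma_G(\lambda)$. In every regular tag, every optimal allocation equals the posted-price allocation $q_k^\lambda$ almost everywhere.*

The fourth option can be needed even when the density and scarcity assumptions hold.

**Example 1 (Four Options).** Take one tag, $\eta_r=1$, $\mu=1/2$, and $\xi$ uniform on $[0,1]$. For small $\delta>0$, let
$$b(x)=\delta^{-2}\big(\delta^2-(x-\tfrac14)^2\big)_+^2,\qquad F^{-1}(1-x)=1-x-b(x)/x .$$
This is a small perturbation of the uniform distribution. Appendix A.1 shows that every optimal allocation takes each of the values $0,\frac12,\frac34,1$ with positive probability.

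The next theorem gives the worst-case cost of omitting that option.

**Theorem 2 (One-Third Guarantee).** *In every limit market, some posted-price mechanism has value at least $\Pi^\infty/3$. No larger constant is valid, even with two tags and $\eta_r=1$.*

### 3.3 Proof Sketch

**Layers.** A nondecreasing allocation is a mixture of buying cutoffs above the baseline and selling cutoffs below it. Market clearing imposes one linear equation per tag. It can therefore be met by mixing two cutoffs on one side only, which adds a single option.

**Three Sources of Value.** The value in (3) has three nonnegative parts: the gain from targeting, the profit on buyers, and the profit on sellers. We find a posted-price mechanism that collects each part. Collecting the second may require selling less in every tag. Lemma A.1 shows that purchases can then be cut back so that clicks sold are still worth at least clicks bought, at virtual prices. The third part is symmetric.

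## 4. Posted Prices in Large Markets

### 4.1 Targeting Friction

We return to the finite market. For $A\subseteq N_k$, write $\omega_A=\max_{i\in A}\omega_i$. Let $\xi_k=\omega_{N_k}$, and let $G$ be the law of $\xi$. The *associated limit market* has this $G$ and the same $(F_k,\mu_k,\beta_k)$.

**Definition 2 (Targeting Friction).** For $0<\kappa\le\min_k\beta_k$, choose sets $A_k\subseteq N_k$ of size $\lceil\kappa n\rceil$ and put
$$\Delta_\kappa=\max_k\mathbb E\left[\frac{(\xi_k-\omega_{A_k})^2}{\xi_k}\right],\qquad\text{with }0/0=0.$$

By symmetry, the choice of the sets is irrelevant. The friction is small when a fixed fraction of the merchants already contains a nearly best match for most customers.

**Assumption 1 (Strong Regularity).** Every tag is regular, and the random variables $\phi_k^B(\theta)$ and $\phi_k^S(\theta)$ have densities bounded by a constant $L$.

This holds when the slopes of the weighted virtual functions are bounded away from zero. In particular, it follows from Hoxha's regularity assumption whenever $\eta_v>0$. It holds for all weights when $F_k$ and $1-F_k$ are log-concave.

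### 4.2 Rates of Approximation

**Theorem 3 (Second-Order Optimality).** *Suppose Assumption 1 holds, and fix $\rho\in(0,1)$. There are $\kappa\in(0,\rho]$ and $c,C>0$, depending only on $\rho$, $\eta$, and $(F_k,\mu_k)_{k\in K}$, such that the following hold in every finite market.*

*I) If a mechanism supplies at least $\rho$ expected clicks to each tag, that is, $\frac1n\sum_{i\in N_k}\mathbb Eq_i\ge\rho$, then its value exceeds that of some posted-price mechanism by at most*
$$C(\Delta_\kappa+1/n).$$

*II) If the optimal prices of the associated limit market satisfy $\beta_k[F_k(p_k^B)-F_k(p_k^S)]\ge\rho$ for all $k$, then some posted-price mechanism has value at least*
$$\Pi^n-C(\Delta_\kappa+e^{-cn}).$$

The posted prices are tuned to the finite market. Feasibility and capacity hold at every type profile, while incentives and participation hold at the interim stage, as in Hoxha's model.

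**Corollary 1.** *Consider a sequence of markets satisfying the hypotheses of Hoxha (2026, Theorem 3, part II) and Assumption 1. For some $\kappa>0$, the best posted-price mechanism loses $O(\Delta_\kappa+1/n)$, and $\Delta_\kappa\to0$. If the limit prices satisfy $p_k^S<p_k^B$ in every tag, it loses $O(\Delta_\kappa+e^{-cn})$.*

For example, suppose a customer's CTRs in each tag are conditionally i.i.d. Suppose also that, for all $x\in[0,1]$, each is within a factor $1-x$ of its conditional upper endpoint with probability at least $c_0x^a$. Then
$$\Delta_\kappa\le\int_0^12x\,e^{-c_0\kappa nx^a}dx=O(n^{-2/a}).\tag{4}$$
If the upper endpoint has probability bounded away from zero, $\Delta_\kappa$ is exponentially small.

Neither term in part I can be improved.

**Theorem 4 (Lower Bounds).** *Let there be one tag and let $\eta_r=1$.*

*I) Fix $a>0$. Let types be uniform on $[0,1]$, and let $\omega_i=\xi_0U_i$. Here $\xi_0,U_1,U_2,\dots$ are independent, $\xi_0$ is uniform on $[0,1]$, and $\mathbb P(U_i>1-x)=x^a$ for $x\in[0,1]$. Let $\mu=\mathbb E\omega_1$. Some posted-price mechanism loses $O(n^{-2/a})$. For each $J$ there is $c_J>0$ such that, for all large $n$, every mechanism offering each merchant at most $J$ options has value at most*
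$$\Pi^n-c_Jn^{-2/a}.$$

*II) Let types be uniform on $[2,3]$, let $\mu=1/2$, and let every CTR equal $1-1/(2n)$. Then $\Delta_\kappa=0$. For some $c>0$ and all large $n$, a mechanism supplying $1-1/(2n)$ clicks exceeds every posted-price mechanism in value by at least $c/n$.*

The markets in part I satisfy all of Hoxha's hypotheses, with initial audiences drawn at random from the pool. Their limiting virtual price is $\mu$. Evaluating (3) at this price shows that $\Pi^n$ falls short of its limit by at least $\mu(\frac12-\mathbb E\xi)$, which has order $n^{-1/a}$. The menu is thus a much better approximation than the limit value. Part II shows that the exponential bound fails without a hypothesis on the exchange market.

### 4.3 Proof Overview

**Why the Loss Is Quadratic.** Suppose a customer's best match is a seller, and her best remaining match has a CTR lower by a fraction $D$. The designer wants to give her to the seller only if his score is within order $D$ of the virtual price. This has probability of order $D$, and the gain is also of order $D$.

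**Rounding.** For part I of Theorem 3, we average the given mechanism over ranks, which makes each tag's supply deterministic. We then move each merchant to his posted-price quantity by trading customers with a large group in his tag. The clicks lost in these moves are paid for, up to $O(\Delta_\kappa+1/n)$, by the gain in virtual surplus.

**Absorbing Shocks.** For part II, we fill all buyers' orders and give the remaining clicks to exchange merchants. A fixed point sets prices so that they receive their baselines on average. Outside an exponentially unlikely event, the ex post virtual prices stay within order $\sqrt{\Delta_\kappa}+e^{-cn}$ of the ex ante ones.

**Lower Bound.** In Theorem 4, part I, the optimal allocation falls gradually to zero over a range of types of width proportional to $n^{-1/a}$. A menu of bounded size misallocates part of that range, at a cost of order $n^{-1/a}$ per type.

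## 5. Conclusions

Of the three hypotheses behind the optimality of posted prices in the limit market, only regularity is needed. Without it, one more option restores optimality, and omitting that option can cost up to two thirds of the value. In finite markets with strongly regular values, the loss is quadratic in the targeting gap, plus a sampling term that an exchange market makes exponentially small. We have not determined the leading constants, or the finite-market rate for irregular distributions.

# Appendix

## A. Proofs for Limit Market

### A.1 Proof of Theorem 1

**Weak Duality.** Fix a tag and omit its index. For nondecreasing $q$, put $x(\ell)=\mathbb P(q>\ell)$ and $w(\ell)=\mathbb P(q<\ell)$. By Fubini's theorem,
$$V(q)-\lambda\,\mathbb E[q-\mu]=\int_\mu^1\big[R^B(x(\ell))-\lambda x(\ell)\big]d\ell+\int_0^\mu\big[\lambda w(\ell)-R^S(w(\ell))\big]d\ell.\tag{5}$$
Implementability gives $\sum_k\beta_k\lambda_k\mathbb E[q_k-\mu_k]\le g(\lambda)$. Hence the expression in braces in (3) bounds the value of every feasible allocation. Equality holds exactly when $\lambda\cdot s=\sigma_G(\lambda)$ and almost every layer in (5) attains $P_k^B$ or $P^S_k$, respectively.

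**Market Clearing.** Write that expression as $\sigma_G+\Phi$, and extend $\sigma_G$ to $\mathbb R^K$ as the support function of $\mathcal S_G$. Free disposal gives $\sigma_G(\lambda)=\sigma_G(\lambda_+)$. Let $x_k^-\le x_k^+$ and $w_k^-\le w_k^+$ be the extreme maximizers in $P_k^B$ and $P_k^S$. The function $\Phi$ is convex and separable, and $-\partial_k\Phi$ consists of the numbers
$$\beta_k[\mu_k+(1-\mu_k)x_k-\mu_kw_k],\qquad(x_k,w_k)\in[x_k^-,x_k^+]\times[w_k^-,w_k^+].\tag{6}$$
These are nonnegative, and they vanish when $\lambda_k>\max\phi_k^S$. So a minimizer $\lambda\ge0$ exists, and it also minimizes $\sigma_G+\Phi$ over $\mathbb R^K$. The condition $0\in\partial\sigma_G(\lambda)+\partial\Phi(\lambda)$ gives $s\in\mathcal S_G$ with $\lambda\cdot s=\sigma_G(\lambda)$ and each $s_k$ of the form (6).

**Construction.** We claim that $x_k^++w_k^+\le1$. Otherwise the quantile interval $I=[1-x_k^+,w_k^+]$ has positive length. Optimality of the two cutoffs gives $\int_I(\phi_k^B\circ F_k^{-1}-\lambda_k)\ge0$ and $\int_I(\lambda_k-\phi_k^S\circ F_k^{-1})\ge0$. This contradicts $\phi_k^B<\phi_k^S$.

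Move $(x_k,w_k)$ along the line on which (6) is constant until one coordinate is an endpoint of its interval. Write
$$x_k=x_k^-+\gamma(x_k^+-x_k^-),\qquad w_k=w_k^-+\gamma'(w_k^+-w_k^-),$$
where $\gamma,\gamma'\in[0,1]$ and at least one of them is $0$ or $1$. Define $q_k$ as follows.

- The top $x_k^-$ types receive $1$, and the next $x_k^+-x_k^-$ receive $\mu_k+\gamma(1-\mu_k)$.
- The bottom $w_k^-$ types receive $0$, and the next $w_k^+-w_k^-$ receive $(1-\gamma')\mu_k$.
- All other types receive $\mu_k$.

This allocation is nondecreasing, has total $s_k$, and takes at most one extra value. All its layers are maximizers, so it attains (3).

Every optimal allocation must now meet the equality conditions at every minimizer $\lambda$. In a regular tag the maximizers in $P_k^B$ and $P_k^S$ are unique, which forces $q_k=q_k^\lambda$ almost everywhere. ∎

**Verification of Example 1.** The function $b$ is $C^1$, with $b\le\delta^2$ and $|b'|\le4\delta$. So $F$ has a positive continuous density for small $\delta$. At $\lambda=1/2$,
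$$R^B(x)-\lambda x=\tfrac1{16}-(x-\tfrac14)^2-b(x)$$
has exactly the maximizers $\frac14\pm\delta/\sqrt2$. The function $\lambda w-R^S(w)$ equals $\frac1{16}-(w-\frac14)^2$, apart from an $O(\delta^2)$ change near $w=3/4$. Its only maximizer is $1/4$.

The choice $x=w=1/4$ in (6) gives $1/2=\mathbb E\xi$, so $\lambda$ is a minimizer. Every optimal allocation therefore has mean $1/2$ and $w(\ell)=1/4$ for almost every $\ell<\mu$. It must use each of the two buying cutoffs on half of the layers above $\mu$. Its values are $0,\frac12,\frac34,1$.

### A.2 Proof of Theorem 2

Take $\lambda$, $x$, $w$ from the preceding proof. Let $X_k=\beta_k(1-\mu_k)x_k$ be clicks sold and $Y_k=\beta_k\mu_kw_k$ be clicks bought. Then $g(\nu)\ge\nu\cdot(X-Y)$ for all $\nu\ge0$, with equality at nonnegative multiples of $\lambda$.

Call $(X',Y')\in[0,X]\times[0,Y]$ *admissible* if $\lambda\cdot(X'-Y')\ge0$ and $\nu\cdot(X'-Y')\le g(\nu)$ for all $\nu\ge0$. The second condition is implementability.

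**Lemma A.1.** *Every $X'\in[0,X]$ belongs to an admissible pair, and so does every $Y'\in[0,Y]$.*

*Proof.* The map $\nu\mapsto\max_k\nu_k\xi_k$ is submodular, hence so is $g$. Let $\nu\ge0$ and $\lambda'=\vartheta\lambda$ with $\vartheta\ge0$. Then
$$g(\nu)\ge g(\nu\vee\lambda')+g(\nu\wedge\lambda')-\lambda'\cdot(X-Y).$$
Bound one of the first two terms on the right below by zero, and the other by the product of its argument with $X-Y$. The two choices give
$$g(\nu)\ge(\nu-\lambda')_+\cdot(X-Y),\qquad g(\nu)\ge-(\lambda'-\nu)_+\cdot(X-Y).\tag{7}$$
Consider $\Psi=g(\nu)-(\nu-\vartheta\lambda)\cdot(X'-Y')$. A pair is admissible exactly when $\Psi\ge0$ for all $(\nu,\vartheta)$ in the unit simplex.

Given $X'$ and $(\nu,\vartheta)$, the choice $Y_k'=Y_k\mathbf 1\{\nu_k>\lambda_k'\}$ gives $\Psi\ge0$ by the first inequality in (7). Given $Y'$, the choice $X_k'=X_k\mathbf 1\{\nu_k<\lambda_k'\}$ gives $\Psi\ge0$ by the second. The function $\Psi$ is continuous, convex in $(\nu,\vartheta)$, and affine in $(X',Y')$. In each case, the minimax theorem gives one choice that works for all $(\nu,\vartheta)$. ∎

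**The Guarantee.** At the respective cutoffs $p$,
$$\frac{R_k^B(x)}{x}=\eta_rp+\eta_v\mathbb E[\theta\mid\theta>p]+\eta_w,\qquad \frac{R_k^S(w)}{w}=\eta_rp+\eta_v\mathbb E[\theta\mid\theta<p]+\eta_w .$$
The first ratio decreases in $x$ and the second increases in $w$. Since $P^B_k,P^S_k\ge0$, it follows that $R_k^B(x')\ge\lambda_kx'$ for $x'\le x_k^+$, and $R_k^S(w')\le\lambda_kw'$ for $w'\le w_k^+$.

An admissible pair corresponds to fractions $x'\le x$ and $w'\le w$, and so to a feasible posted-price mechanism. By (5), its value is
$$\lambda\cdot(X'-Y')+\sum_k\beta_k(1-\mu_k)[R_k^B(x_k')-\lambda_kx_k']+\sum_k\beta_k\mu_k[\lambda_kw_k'-R_k^S(w_k')].$$
All three terms are nonnegative. The pair $(X,Y)$ makes the first term equal to $g(\lambda)$. By Lemma A.1, we can instead take $x'=x^-$, or take $w'=w^-$. These make the second or the third term equal to the corresponding term of (3). One of the three mechanisms has value at least $\Pi^\infty/3$.

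**Tightness.** Let $t>0$ be small, $\eta_r=1$, $\beta_1=\beta_2=1/2$, and $\mu_2=1-\mu_1=t^5$. Let $G$ put masses $t/2$, $(\mu_1-t)/2$, and $\mu_2/2$ on $(1,1)$, $(1,0)$, and $(0,1)$, and the rest on $(0,0)$. Choose distributions with positive continuous densities such that:

- $F_1^{-1}(u)\le t$ for $u\le t^2-t^3$, and $F_1^{-1}(u)\in[t^{-1},t^{-1}+t]$ for $u\ge t^2$;
- $F_2^{-1}(1-x)\in[t^{-2}-1,t^{-2}]$ for $x\le t^3-t^4$, and $F_2^{-1}(1-x)\in[t^{-1}+1-t,t^{-1}+1]$ for $x\ge t^3$.

In tag 1, mix the selling layers $w=t^2-t^3$ and $w=1$ to get mean $t$. In tag 2, mix the buying layers $x=t^3-t^4$ and $x=1$ to get mean $t$. This is implemented by giving tag 2 a share $\mu_1$ of the customers at $(1,1)$. Each small layer has weight at least $1-t$. So the average of $R_2^B$ is at least $1+2t-O(t^2)$, and the average of $R_1^S$ is at most $1-t+O(t^2)$. Hence $2\Pi^\infty\ge3t-O(t^2)$.

Now take a posted-price mechanism. Because $R^B_k(x)/x$ is decreasing, we may assume $\hat q_k=1$ by selling the same clicks to fewer buyers. Feasibility requires $\mathbb Eq_2\le\mu_2+t$ and $\mathbb Eq_1+\mathbb Eq_2\le1$. So the buying fraction $x_2$ and the selling fraction $w_1$ satisfy $x_2\le\min\{t,w_1\}+2t^5$. Twice the value is at most $\mu_1[R_2^B(x_2)-R_1^S(w_1)]+O(t^4)$. There are three cases.

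- If $x_2\le t^3$, then $R_2^B(x_2)\le t$.
- If $t^3<x_2\le t^2+2t^5$, then $R_2^B(x_2)\le t+O(t^2)$.
- Otherwise $w_1>t^2$, and the bracket is at most $x_2(t^{-1}+1)-w_1/t\le t+O(t^4)$.

The ratio to $\Pi^\infty$ is therefore at most $1/3+O(t)$. ∎

## B. Proofs for Large Markets

Write $m=\lceil\kappa n\rceil$, $\Delta=\Delta_\kappa$, $\varepsilon=\sqrt\Delta$, and $M=2+\max_k\phi_k^S(\overline\theta_k)$. The constants $c,C$ may change from line to line. Both parts of Theorem 3 are proved for any sufficiently small fixed $\kappa$.

All values are at most $M$, and the baseline has value zero. We may therefore assume that $\Delta$ and $1/n$ are smaller than any given constant.

Averaging over the permutations of a subset of a tag equalizes its entries and leaves all other entries unchanged. We use this operation in $\mathcal Y$ freely.

### B.1 Targeting Lemmas

For $A\subseteq N_k$ of size $m$ and $x\ge0$, put $\psi_k(x)=\kappa^{-1}\mathbb E[((1-x)\xi_k-\omega_A)_+]$. This function is nonincreasing. The Cauchy–Schwarz inequality and integration in $x$ give
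$$\mathbb E[\xi_k-\omega_A]\le\varepsilon,\qquad\psi_k(0)\le\frac\varepsilon\kappa,\qquad\int_0^\infty\psi_k\le\frac\Delta{2\kappa}.\tag{8}$$

**Lemma B.1 (Delivery).** *Let $s\in\mathcal S_G$. In each tag take disjoint groups of at least $m$ merchants. Then $(s_k-\varepsilon)_+$ clicks can be divided among the groups of tag $k$ in any proportions, equally within each group, simultaneously for all $k$.*

*Proof.* Take tag shares $\alpha_k(\xi)$ with $\mathbb E[\alpha_k\xi_k]\ge s_k$. Give the share $\alpha_k$ to the best merchant in a group $A$, breaking ties uniformly. By (8), this yields $\mathbb E[\alpha_k\omega_A]\ge s_k-\varepsilon$ clicks, and by symmetry they are equally divided. Split $\alpha_k$ among the groups and use free disposal. ∎

**Lemma B.2.** *If $A\subseteq N_k$, $|A|\ge2m$, $i\in N_k\setminus A$, and $x\ge0$, then*
$$n\,\mathbb E[((1-x)\omega_i-\omega_A)_+]\le\psi_k(x).$$

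*Proof.* Take disjoint $A',A''\subseteq A$ of size $m$. The integrand is at most $((1-x)\xi_k-\omega_{A'})_+\mathbf 1\{\omega_i>\omega_{A''}\}$. The first factor is invariant under permutations of $A''\cup\{i\}$, and at most one member of this set has strictly the highest CTR. The expectation is therefore at most $\kappa\psi_k(x)/(m+1)$. ∎

**Lemma B.3 (Adjusting One Merchant).** *Let $y\in\mathcal Y$, and let $A$ and $i$ be as in Lemma B.2. The following changes can be made within $\mathcal Y$ by altering only the entries in $A\cup\{i\}$. The cost of a change is the decrease in the sum of these entries.*

*i) For $\gamma\in[0,1]$ and $x\ge0$, the entry $y_i$ can be lowered to $(1-\gamma)y_i$ at cost at most $\gamma(xy_i+\psi_k(x))$.*

*ii) If $\sum_{j\in A}y_j\ge2m+n\varepsilon$ and $y_i\le y_i'\le1$, the entry $y_i$ can be raised to $y_i'$ at cost at most $(y_i'-y_i)\varepsilon/\kappa$.*

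*Proof.* For i), give a fraction $\gamma$ of merchant $i$'s customers to the best merchant in $A$. Use $\omega_i-\omega_A\le x\omega_i+((1-x)\omega_i-\omega_A)_+$ and Lemma B.2.

For ii), first average over permutations of $A$. The total share $\alpha_A$ of $A$ is then a symmetric function of the CTRs in $A$. Fix $A'\subseteq A$ of size $m$ and $j\in A'$. Give $j$ all of $A$'s customers for whom he is best in $A'$, breaking ties uniformly. By symmetry, his normalized clicks are at least
$$\frac nm\,\mathbb E[\alpha_A\omega_{A'}]\ge\frac1m\Big(\sum_{l\in A}y_l-n\varepsilon\Big)\ge2 .$$
The cost is at most $\frac nm\mathbb E[\xi_k-\omega_{A'}]\le\varepsilon/\kappa$. Swap the labels $i$ and $j$ to obtain $\tilde y\in\mathcal Y$ with $\tilde y_i\ge2$. Finally, mix $\tilde y$ into $y$ with weight $(y_i'-y_i)/(\tilde y_i-y_i)\le y_i'-y_i$. ∎

We next describe the ex post virtual prices. Let $\Lambda(h)=\sigma(h)-\frac1n\sum_ih_i$. The capacity constraints are slack at $0\in\mathcal Y$, so Lagrangian duality gives
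$$W(v)=\frac1n\sum_iv_i+\min_{0\le h\le v}\Lambda(h).$$
For a minimizer $h$ and any $y\in\mathcal Y\cap[0,1]^n$, this reads
$$W(v)-\frac{v\cdot y}n=\Big[\sigma(h)-\frac{h\cdot y}n\Big]+\frac1n\sum_i(v_i-h_i)(1-y_i),\tag{9}$$
and every term on the right is nonnegative.

**Lemma B.4 (Ex Post Virtual Prices).** *There is a least minimizer $h(v)$. It has the form $h_i(v)=\min\{v_i,\tau_k(v)\}$ for $i\in N_k$, where $\tau_k(v)=\max_{j\in N_k}h_j(v)$ is nondecreasing in $v$.*

*Proof.* The function $\Lambda$ is continuous and submodular. Its minimizers form a compact sublattice, which has a least element.

Let $v\le v'$, $h=h(v)$, and $h'=h(v')$. Since $h\vee h'\le v'$, we have $\Lambda(h\vee h')\ge\Lambda(h')$. Submodularity then gives $\Lambda(h\wedge h')\le\Lambda(h)$, so $h\le h'$.

Suppose $h_i<\min\{v_i,h_j\}$ for some $i,j\in N_k$. Move $h_i$ and $h_j$ toward each other by the same small amount. By convexity and symmetry, the result is another minimizer. Its $j$th entry is smaller, a contradiction. ∎

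### B.2 Proof of Theorem 3, Part I

We work tag by tag and omit the index $k$, except in $n_k$. Let $q$ be the average interim allocation in the tag under the given mechanism. By concavity, that mechanism has value at most $\sum_k\beta_kV_k(q)$. The hypothesis gives $\bar q:=\mathbb Eq\ge\rho$ and $n_k\ge\rho n$.

**Choosing Prices.** For $z\in[0,M]$, define the continuous function
$$\Gamma(z)=\mathbb E[(z-v)_+q+(v-z)_+(1-q)]\in[0,M].$$
By (1), $V(q^z)-V(q)\ge z(d(z)-\bar q)+\Gamma(z)$. By Assumption 1, $\mathbb E[(1-q)\mathbf 1\{v>z\}]\le Lx+\Gamma/x$ for every $x>0$, and likewise for sellers. Hence
$$X:=\mathbb E[(1-q)\mathbf 1\{v>z\}]\le2\sqrt{L\Gamma},\qquad\mathbb E[q\mathbf 1\{v<z\}]\le2\sqrt{L\Gamma}.\tag{10}$$

Let $\delta=\rho/(4M)$ and $\zeta=C_1(\Delta+1/n)$, where $C_1$ is chosen below. We may assume $\zeta\le\rho/4$. Since $d(M)=0$, there is $z\in[0,M]$ with
$$d(z)\le\bar q-\zeta-\delta\Gamma(z),\qquad\text{with equality if }z>0.\tag{11}$$
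Fix this $z$. Then $V(q^z)\ge V(q)-M\zeta$.

The function $\pi^E$ is continuous and positive on the compact set $\{z'\in[\phi^S(\underline\theta),M]:d(z')\ge\rho/2\}$. Let $\rho_1\in(0,1/4]$ be a lower bound for it there. If $\pi^S>0$, then (11) puts $z$ in this set.

Call the tag *thick* if $\pi^E\ge\rho_1$, and *saturated* otherwise. A saturated tag has no sellers and has $\pi^B\ge3/4$. It still has $\pi^E>0$, since $d(z)<1$.

**The Mechanism.** Let $\hat\pi^S,\hat\pi^E,\hat\pi^B$ be the realized class fractions. Put $u=|\hat\pi^S-\pi^S|+|\hat\pi^B-\pi^B|$, so that $\mathbb Eu\le n_k^{-1/2}$. A profile is *typical* if $u\le r$ in every tag, where $r$ is a small constant. By Hoeffding's inequality, other profiles have probability $p\le Ce^{-cn}$.

Put $C_2=4/(\kappa\mu)$, assume $C_2\varepsilon\le1$ and $\zeta\le r$, and let
$$T=d(z)+\zeta/2-C_2\varepsilon u.$$
Since $|d(z)-\hat\pi^B-\mu\hat\pi^E|\le u$,
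$$-2u\le T-\hat\pi^B-\mu\hat\pi^E\le u+\zeta/2.\tag{12}$$
Sellers always receive zero. At a typical profile, buyers share $n_k\min\{T,\hat\pi^B\}$ normalized clicks equally, and exchange merchants share $n_k(T-\hat\pi^B)_+$. At other profiles, both classes receive their baselines, which is feasible.

For small $r$, the following hold at typical profiles.

- In a thick tag, $\hat\pi^E\ge\rho_1/2$. By (12), buyers receive $1$ and exchange merchants receive an amount in $[\mu/2,1]$.
- In a saturated tag, $\hat\pi^B\ge1/2$ and $\mu\le T\le\bar q\le1$. So buyers receive at least $\mu$, and no one exceeds capacity.

Let $A$ be the set of exchange merchants in a thick tag and the set of buyers in a saturated tag. The total prescribed for $A$ is at least $n\rho\rho_1\mu/4$. Choose $\kappa$ so small that this is at least $2m+n\varepsilon$ when $1/n$ and $\varepsilon$ are small. In particular, $|A|\ge2m$.

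**Value.** Because $T-\hat\pi^B\le1$, the expected exchange total divided by $n_k$ is at least
$$\mu\pi^E+\zeta/2-C_2\varepsilon n_k^{-1/2}-p .$$
We have $\varepsilon n_k^{-1/2}\le\Delta+1/(\rho n)$, so this is at least $\mu\pi^E$ for large $C_1$. Scale exchange clicks down by a constant factor so that their interim level is exactly $\mu$. Buyers have a common interim level $\hat q\in[\mu,1]$. We thus obtain a posted-price mechanism.

In a thick tag, $\pi^B(1-\hat q)\le p$. In a saturated tag, use $(x-b)_+\le x^2/(4b)$ with $b=\mu\pi^E$, together with $\operatorname{Var}\hat\pi^B\le\pi^E/n_k$. This gives
$$\pi^B(1-\hat q)\le\mathbb E(\hat\pi^B-\pi^B-\mu\pi^E)_++C_2\varepsilon\,\mathbb Eu+p\le\frac1{4\mu n_k}+C_2\varepsilon n_k^{-1/2}+p.$$
The value per merchant is at least $V(q^z)-M\pi^B(1-\hat q)\ge V(q)-C(\Delta+1/n)$.

**Feasibility.** Fix a typical profile and put $u'=u+n_k^{-1/2}$. By (11), $\bar q-T\ge\delta\Gamma+\zeta/2+C_2\varepsilon u$. By (10), $C_2\varepsilon X\le\delta\Gamma/2+C\Delta$. So for large $C_1$,
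$$C_2\varepsilon(X+u')+\frac{\delta\Gamma}2+\frac{L\Delta}{\delta\kappa}\le\bar q-T.\tag{13}$$

Order the merchants of each tag with sellers first and buyers last. Run the given mechanism on a fresh type profile. Assign the $j$th lowest fresh type in the tag, together with its clicks, to the $j$th merchant. This gives random types $\tilde\theta_i$ and a random vector $\tilde y\in\mathcal Y\cap[0,1]^n$ with expected tag average $\bar q$.

The expected fraction of merchants whose fresh class differs from their true class is at most $u'$. In particular, the expected sum of $1-\tilde y_i$ over true buyers is at most $n_k(X+u')$.

It suffices to bring every merchant outside $A$ to his prescribed level at total cost at most $n_k(\bar q-T)$. We can then equalize within $A$ and discard any excess. Operations in one tag do not affect the others. All costs below are divided by $n_k$.

*Thick tags.* For each fresh profile, lower every true seller to zero by Lemma B.3(i), with $x=\frac\delta2(z-v(\tilde\theta_i))_+$. By (8) and Assumption 1, the expected cost is at most
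$$\frac{\delta\Gamma}2+L\int_0^\infty\psi(\delta t/2)\,dt+\psi(0)u'\le\frac{\delta\Gamma}2+\frac{L\Delta}{\delta\kappa}+\frac\varepsilon\kappa u'.$$
Do this in all thick tags, and then average over fresh profiles. The average lies in $\mathcal Y$ by convexity.

Next raise the buyers to $1$, one at a time, by Lemma B.3(ii). This costs at most $(X+u')\varepsilon/\kappa$. By (13), the cumulative cost never exceeds $\bar q-T$. Hence $A$ always holds at least its prescribed total, and the lemma applies at each step.

*Saturated tags.* If there are no exchange merchants, there is nothing to do. Otherwise equalize the averaged vector within each class. Let $\bar y_E$ be the resulting exchange level and $y_E$ the prescribed one. Buyers are prescribed at least $y_E$, so $y_E\le T\le\bar q$. If $\bar y_E\le y_E$, we reach $y_E$ at no cost by mixing with the vector equalized over the whole tag.

If $\bar y_E>y_E$, apply Lemma B.3(i) with $x=0$. The cost is at most $\frac\varepsilon\kappa\hat\pi^E(1-y_E/\bar y_E)$. When $y_E\ge\mu/2$, this is at most
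$$\frac{C_2\varepsilon}2\hat\pi^E(\bar y_E-y_E)\le\frac{C_2\varepsilon}2(\bar q-T+X+u')\le\bar q-T,$$
by (13) and $C_2\varepsilon\le1$. When $y_E<\mu/2$, (12) gives $\hat\pi^E\le4u/\mu$, and the cost is at most $C_2\varepsilon u\le\bar q-T$. ∎

### B.3 Proof of Theorem 3, Part II

Let $\lambda$ minimize (3) for the associated limit market. Put $D_k(z)=\beta_kd_k(z_k)$ and $s^*=D(\lambda)$. By Theorem 1, $s^*\in\mathcal S_G$ and $\lambda\cdot s^*=\sigma_G(\lambda)$. The hypothesis gives $\lambda_k\le M-2$ and $\beta_k\ge\rho$. Define
$$r=\frac\rho{10}\min_k\min\{\mu_k,1-\mu_k\},\qquad r'=\min\Big\{1,\frac r{4L}\Big\},\qquad Z=\{z\ge0:\|z-\lambda\|_\infty\le r'\}.$$
Take $\kappa\le r/2$, and assume $m\le rn$ and $\varepsilon\le r$.

Let $S_k,E_k,B_k$ be the realized classes, and put $b_k=|B_k|/n$ and $e_k=|E_k|/n$. We now call a class profile *typical* if, for all $k$,
$$|b_k-\beta_k\pi_k^B(\lambda_k)|\le r\qquad\text{and}\qquad|b_k+e_k-\beta_k(1-\pi_k^S(\lambda_k))|\le r .$$
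For $z\in Z$, the means of $b_k$ and $b_k+e_k$ are within $r/4$ of these centers, and $\|D(z)-s^*\|_\infty\le r/4$. By Hoeffding's inequality, atypical profiles have probability at most $p=Ce^{-cn}$, even conditional on one merchant's type. Put $\varepsilon'=\varepsilon+p$.

Call $s\in\mathcal S_G$ *central* if $\|s-s^*\|_\infty\le3r$. For a typical profile and central $s$,
$$b_k+6r\le s_k\le b_k+e_k-6r.\tag{14}$$
In particular, $|E_k|\ge12m$. Let $A_k$ consist of $B_k$ and $m$ members of $E_k$. Let $\mathcal F$ be the set of $y\in\mathcal Y\cap[0,1]^n$ that give sellers $0$ and buyers $1$. Apply Lemma B.1 to the groups $A_k$ and $E_k\setminus A_k$, giving $1$ to each member of $A_k$. This shows that
$$\mathcal F\text{ contains a vector with }\tfrac1n\textstyle\sum_{i\in N_k}y_i=s_k-\varepsilon\text{ for all }k.\tag{15}$$

**Lemma B.5 (Price Stability).** *Fix $z\in Z$, a typical profile, and a central $s$. Let $v\in[0,M]^n$ be at most $z_k$ on $S_k$, equal to $z_k$ on $E_k$, and at least $z_k$ on $B_k$. Then, for all $k$,*
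$$|\tau_k(v)-z_k|\le C\big(\varepsilon+\sigma_G(z)-z\cdot s\big).$$

*Proof.* Let $v^-$ equal $z_k$ on $B_k\cup E_k$ and $0$ on $S_k$. Let $v^+$ equal $M$ on $A_k$ and $z_k$ on the rest of $N_k$. Write $\tau^\pm=\tau(v^\pm)$. Lemma B.4 gives $\tau^-\le\tau(v)\le\tau^+$, and clearly $\tau^-\le z$. Lemma B.1 gives $\sigma(h(v^\pm))\ge\tau^\pm\cdot s-C\varepsilon$.

The inequality $\Lambda(h(v^-))\le\Lambda(v^-)\le\sigma_G(z)-z\cdot(b+e)$ now yields
$$\sum_k(z_k-\tau_k^-)(b_k+e_k-s_k)\le\sigma_G(z)-z\cdot s+C\varepsilon .$$
Comparing $h(v^+)$ with the vector equal to $z_k$ on all of $N_k$ yields
$$\sum_k\Big[(\tau_k^+-z_k)_+\Big(s_k-\frac{|A_k|}n\Big)+(z_k-\tau_k^+)_+(\beta_k-s_k)\Big]\le\sigma_G(z)-z\cdot s+C\varepsilon .$$
By (14), each factor involving $s_k$ on the left is at least $5r$. ∎

**The Mechanism.** Fix $z\in Z$. At each typical class profile, choose $y\in\mathcal F$ to maximize $\sum_kz_k\sum_{i\in N_k}y_i$. At other profiles, give sellers zero and everyone else his baseline. Let $\bar s\in\mathcal S_G$ be the expected click totals, and define the excess supply to exchange merchants by
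$$\chi_k=\mathbb E\Big[\frac1n\sum_{i\in E_k}y_i\Big]-\beta_k\mu_k\pi_k^E(z_k).$$
By construction and by (15),
$$\|\bar s-D(z)-\chi\|_\infty\le p,\qquad z\cdot\bar s\ge z\cdot s-C\varepsilon'\quad\text{for every central }s.\tag{16}$$

**Market Clearing.** There are finitely many class profiles, their probabilities are continuous in $z$, and typicality does not depend on $z$. So the attainable vectors $\chi$ form an upper hemicontinuous correspondence $\mathcal X(z)$ with nonempty compact convex values. Apply Kakutani's theorem to
$$(z,\chi)\mapsto\big(\arg\min_{z'\in Z}z'\cdot\chi\big)\times\mathcal X(z).$$
We obtain $z\in Z$ and $\chi\in\mathcal X(z)$ with $(z'-z)\cdot\chi\ge0$ for all $z'\in Z$.

Combine (16) at $s=s^*$ with $\lambda\cdot\bar s\le\lambda\cdot s^*$ and $(z-\lambda)\cdot\chi\le0$. This gives
$$\sum_k(z_k-\lambda_k)\big(D_k(\lambda)-D_k(z)\big)\le C\varepsilon' .$$
Each term is nonnegative. Because $\phi_k^S(\underline\theta_k)<\phi_k^B(\overline\theta_k)$, the demand $d_k$ is strictly decreasing on $(\phi_k^B(\underline\theta_k),\phi_k^S(\overline\theta_k))$. This interval contains the compact set where $\pi_k^E\ge\rho$. So a term with $|z_k-\lambda_k|=r'$ is at least a positive constant, which is impossible for small $\varepsilon'$.

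It follows that $\chi_k\ge0$, with equality if $z_k>0$. If $z_k=0$, scale down the exchange clicks in tag $k$ until $\chi_k=0$. The chosen vectors remain maximizers, so (16) still holds. Finally, average the rule over relabelings within tags. The result is a posted-price mechanism for which (1) is an equality. By (2), its loss is at most
$$\mathbb E\big[W(v)-v\cdot y/n\big].\tag{17}$$

**Ex Post Prices.** We now have $\|\bar s-s^*\|_\infty\le r$. Let $s^z\in\mathcal S_G$ attain $\sigma_G(z)$. The vector $(1-r)\bar s+rs^z$ is central, so (16) gives $\sigma_G(z)-z\cdot\bar s\le C\varepsilon'$.

Fix a typical profile. Let $\hat v$ equal $M$ on $B_k$, $z_k$ on $E_k$, and $0$ on $S_k$. Write $\hat h=h(\hat v)$ and $\hat\tau=\tau(\hat v)$. Lemma B.5 with $s=\bar s$ gives
$$|\hat\tau_k-z_k|\le t:=C\varepsilon'<1 .$$
Thus $\hat\tau_k<M$, and by (9) every vector attaining $W(\hat v)$ fills all buyers. Our chosen $y$ therefore attains $W(\hat v)$. For the true scores $v$, this gives
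$$\frac{v\cdot y}n=\sigma(\hat h)+\frac1n\sum_k\sum_{i\in B_k\cup E_k}(v_i-\hat h_i).$$

**Bounding the Loss.** Let $\nu_k=\min\{z_k,\hat\tau_k\}$, which is the value of $\hat h$ on $E_k$. Define $h_i=\min\{v_i,\nu_k\}$ on $S_k$ and $h_i=\hat h_i$ elsewhere. Since $W(v)\le\sigma(h)+\frac1n\sum_i(v_i-h_i)_+$,
$$W(v)-\frac{v\cdot y}n\le\sigma(h)-\sigma(\hat h)+\frac1n\sum_k\Big[\sum_{i\in B_k}(\hat\tau_k-v_i)_++\sum_{i\in S_k}(v_i-\nu_k)_+\Big].$$
Each summand in brackets is at most $t\,\mathbf 1\{0<|v_i-z_k|\le t\}$. By Assumption 1, these terms contribute at most $2Lt^2$ to (17). By Lemma B.2,
$$\sigma(h)-\sigma(\hat h)\le\sum_k\sum_{i\in S_k}\mathbb E_\omega(h_i\omega_i-\nu_k\omega_{E_k})_+\le\frac Mn\sum_k\sum_{i\in S_k}\psi_k\Big(\frac{(z_k-v_i-t)_+}M\Big).$$
By (8) and Assumption 1, the expectation of the right side over types is at most $ML(t\varepsilon+M\Delta)/\kappa$. Atypical profiles contribute at most $Mp$. So (17) is at most $C(\Delta+p)$. ∎

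### B.4 Proof of Corollary 1

For conditionally i.i.d. CTRs, the maximum over $m\to\infty$ merchants converges almost surely to the conditional upper endpoint. Hence $\Delta_\kappa\to0$. For the same reason, the objectives in (3) for the associated limit markets converge uniformly on $[0,M]^K$ to that of the limit market.

Symmetric optimal finite-market mechanisms exist, because the reduced objective is concave and continuous on a convex, weakly compact subset of $L^2$. By Hoxha (2026, Theorems 2 and 3), their interim allocations converge almost everywhere to one that gives every tag positive clicks. So part I applies for some $\rho>0$ and all large $n$.

The virtual prices of the limit market are unique by Hoxha's Theorem 2. Minimizers in $[0,M]^K$ for the associated limit markets therefore converge to them. If $p_k^S<p_k^B$ for all $k$, continuity of $\pi_k^E$ shows that part II applies for all large $n$. ∎

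### B.5 Proof of Theorem 4, Part I

Put $\delta=n^{-1/a}$. By (4), $\Delta\le C\delta^2$. For $z\in[0,1]$ we have $\pi^E=1/2$ and $d(z)=(1+\mu-z)/2$. In the associated limit market, $s^*=\mathbb E\xi\to1/2$, so $\lambda\to\mu\in(0,1/2)$. Theorem 3, part II, gives the upper bound.

Use the notation of Section B.3 with $\rho=1/2$. For large $n$, we have $Z\subset[\mu/2,1]$. With one tag, $\sigma_G(z)=zs^*$. So Lemma B.5 gives a constant $x_0$ such that the true scores satisfy
$$|\tau(v)-z|\le x_0\delta\qquad\text{for all }z\in Z\text{ and all typical profiles}.\tag{18}$$

**The Bound (2) Is Attained.** Fix $z\in Z$. Scores are almost surely positive. Not all merchants can be at capacity, so (9) implies $\tau(v)>0$. The products $h_i(v)\omega_i$ then tie with probability zero, and (9) shows that a unique vector $y(v)$ attains $W(v)$.

This maximizer is continuous and symmetric in $v$, and $y_i(v)$ is nondecreasing in $v_i$. Its interim allocation $q$ is therefore nondecreasing. On exchange types it takes a constant value $Q(z)$, which is continuous in $z$.

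By (15), $W(v)\ge z(s^*-\varepsilon)+\frac1n\sum_i(v_i-z)_+$ at typical profiles. Taking expectations, with $\Gamma$ as in Section B.2, gives
$$z(s^*-\mathbb Eq)+\Gamma(z)\le C\varepsilon' .$$
Both terms on the left are nonnegative, so both tend to zero. By (10),
$$s^*-d(z)=\pi^E\big(Q(z)-\mu\big)+o(1).$$
Equivalently, $Q(z)-\mu=z-\lambda+o(1)$, uniformly on $Z$. For large $n$ there is thus $z\in Z$ with $Q(z)=\mu$. Fix it. Then (1) is an equality for $q$, so $\Pi^n=\overline\Pi(z)$.

By (1) and (9), every mechanism therefore loses at least
$$\mathbb E\big[\sigma(h)-h\cdot y/n\big],\qquad\text{where }h=h(v).$$

**Two Ex Post Inequalities.** Let the shares $\alpha$ deliver $y$. Put $H=\max_jh_j\omega_j$ and $H_{-i}=\max_{j\ne i}h_j\omega_j$. The quantity $\sigma(h)-h\cdot y/n$ is at least each of
$$\sum_i\mathbb E_\omega[\alpha_i(H-h_i\omega_i)]\qquad\text{and}\qquad\sum_i\mathbb E_\omega[(1-\alpha_i)(h_i\omega_i-H_{-i})_+].\tag{19}$$
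For the second, note that at most one merchant has $h_i\omega_i>H_{-i}$. All summands are nonnegative.

For a constant $x\ge x_0+2$, say that merchant $i$ is in *window $x$* if $x\delta\le z-v_i<(x+1)\delta$. For large $n$ this has probability $\delta/2$. Consider such a merchant at a typical profile. By (18), $h_i=v_i$. Every merchant $j$ in the exchange class $E$ has $h_j=\nu:=\min\{z,\tau(v)\}\in[z-x_0\delta,1]$.

*Too many clicks.* We have $H-v_i\omega_i\ge\delta\omega_i-((v_i+\delta)\omega_i-\nu\omega_E)_+$. Also $\psi(t)\le\Delta/(2\kappa t)$, by (8) and monotonicity. By Lemma B.2, $n$ times his summand in the first sum of (19) is at least
$$\delta y_i-\psi\big((x-x_0-1)\delta\big)\ge\delta\big(y_i-\overline y(x)\big),\qquad\text{where }\overline y(x):=\frac C{x-x_0-1}.$$

*Too few clicks.* Let $b=2(x+x_0+3)/\mu$. Let $\mathcal E$ be the event that $U_i>1-\delta$ and $U_j\le1-b\delta$ for all $j\ne i$. On $\mathcal E$,
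$$(v_i-\delta)\omega_i\ge\xi_0\big(z-(x+3)\delta\big)\ge\xi_0(z+x_0\delta)(1-b\delta)\ge H_{-i}.$$
Moreover,
$$n\,\mathbb E[\omega_i\mathbf 1_{\mathcal E}]\ge\tfrac12(1-\delta)(1-b^a/n)^{n-1}\longrightarrow\tfrac12e^{-b^a}.$$
Put $\underline y(x)=\min\{\frac14e^{-b^a},\overline y(x)\}>0$. For large $n$, $n$ times his summand in the second sum of (19) is at least $\delta(\underline y(x)-y_i)$.

**Counting Options.** Since $\overline y(x)\to0$ as $x\to\infty$, we can choose disjoint windows $x_1,\dots,x_{J+1}$ whose intervals $I_l=[\underline y(x_l),\overline y(x_l)]$ are pairwise disjoint. Let $2\gamma>0$ be the smallest distance between these intervals. None of these choices depends on $n$. Averaging the two sums in (19) gives, at typical profiles,
$$\sigma(h)-\frac{h\cdot y}n\ge\frac\delta{2n}\sum_i\sum_l\mathbf 1\{i\text{ is in window }x_l\}\operatorname{dist}(y_i,I_l).$$

If $q_i$ takes at most $J$ values, then some $I_l$ is at distance at least $\gamma$ from all of them. By Jensen's inequality,
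$$\mathbb E\big[\operatorname{dist}(y_i,I_l)\mathbf 1\{\text{typical}\}\mid\theta_i\big]\ge\gamma-p .$$
Summing over $i$, the loss is at least $\delta^2(\gamma-p)/4$. This is at least $c_Jn^{-2/a}$ for large $n$. ∎

### B.6 Proof of Theorem 4, Part II

Here $\mathcal Y=\{y\ge0:\sum_iy_i\le n-\frac12\}$ and $\phi^B(\theta)=2\theta-3\ge1$. Every allocation satisfies $V(q)\le V(1)-\mathbb E[\phi^B(1-q)]$, with equality if $q\ge\mu$.

Give $1/2$ to the merchant with the lowest type and $1$ to all others. The interim allocation is nondecreasing and at least $\mu$, and
$$\mathbb E[\phi^B(1-q)]=\frac1{2n}\Big(1+\frac2{n+1}\Big).$$

Now take a posted-price mechanism, and let $\pi$ be the probability of not buying. If $\pi\ge2/n$, then $\mathbb E[\phi^B(1-q)]\ge\pi/2\ge1/n$.

Suppose instead that $\pi<2/n$. When all merchants buy, their total shortfall is at least $1/2$. Hence $(1-\pi)(1-\hat q)\ge(1-2/n)^n/(2n)$. The mean of $\phi^B-1$ among buyers is at least $1$, and $\mathbb E[1-q]\ge1/(2n)$. Therefore
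$$\mathbb E[\phi^B(1-q)]\ge\frac1{2n}\Big(1+\Big(1-\frac2n\Big)^n\Big).$$
In both cases the loss is at least $(e^{-2}-o(1))/(2n)$. ∎
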